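\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem,cite}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}
\title[The critical H\'enon equation below $\alpha=2$]{Nonradial solutions of the critical H\'enon equation for every $0<\alpha<2$, and rigidity at $\alpha=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study positive solutions with Newtonian decay of $-\Delta u=|x|^\alpha u^{(N+2+2\alpha)/(N-2)}$ in $\R^N$, $N\ge3$. Le (2026) obtained nonradial solutions for every $\alpha>2$ and left open whether they exist throughout $(0,2)$. We prove that they do, in every dimension. At $\alpha=2$ we prove that every solution invariant under $O(\ell)$ with $\ell>N/2$ is radial. Hence, for $\alpha>0$, axially symmetric nonradial solutions exist if and only if $\alpha\ne2$, and in even dimension nonradial solutions exist for every $\alpha>0$. The new solutions peak at points near which the equation is Sobolev supercritical. We bound them by extending a negative power of the solution homogeneously to a Lorentz cone and showing that its convexity along spacelike lines persists on the whole bifurcation branch. Existence without symmetry at $\alpha=2$ in odd dimension remains open.
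\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the critical H\'enon equation
\begin{equation}\label{eq:henon}
 -\Delta u=|x|^\alpha u^{p}\quad\hbox{in }\R^N,\qquad
 p=\frac{N+2+2\alpha}{N-2},\qquad N\ge3,\quad\alpha>0,
\end{equation}
whose weight goes back to \cite{He}. By a \emph{solution} we always mean a positive $u\in C^2(\R^N)$ with Newtonian decay, $u(x)=O(|x|^{2-N})$ at infinity. Such a function lies in $D^{1,2}(\R^N)$ and has finite energy. The radial solutions are the dilations of
\[
 U_\alpha(x)=[(N+\alpha)(N-2)]^{1/(p-1)}(1+|x|^{\alpha+2})^{-(N-2)/(\alpha+2)} .
\]
For $\alpha=0$ every solution is a translate of a radial one \cite{CGS}. We ask for which $\alpha>0$ there are other solutions.

Gladiali, Grossi, and Neves \cite{GGN} showed that nonradial solutions bifurcate from $U_\alpha$ at the even integers, and they found an explicit nonradial family at $\alpha=2$ in even dimension. Their conjecture that the bifurcating solutions stay at the even integers was disproved by Jiang and Xiong \cite{JX}. Le \cite{Le} then obtained a nonradial solution for every $\alpha>2$, by minimizing over profiles that increase toward the equator. Gladiali and Grossi \cite{GG} use the same angular order for the Dirichlet problem.

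Below $2$ the known results are perturbative. A local branch covers an interval of unspecified length to the left of $2$ \cite[Theorem~1.4]{Le}. A companion study announced in \cite{Le} treats concentration near $0$ and near selected interior parameters. The question whether all of $(0,2)$ is covered is left open in \cite{Le}. We answer it in every dimension.

The method used for $\alpha>2$ cannot reach this range. As we shall see, when $\alpha\le2$ no nonradial solution in that symmetry class increases toward the equator. The solutions we construct increase toward the poles. There the symmetry does not lower the dimension, and the Rayleigh quotient has infimum zero. Continuing the local branch requires an a priori bound. The usual blow-up argument does not give one, because $-\Delta v=v^p$ has bounded positive entire solutions for supercritical $p$.

Those entire solutions decay slowly, and slow decay is incompatible with convexity of a small negative power of $v$. We therefore look for a convexity property that survives along the branch. Power concavity was developed by Kennington \cite{Ke}, and the convexity of $v^{(1-p)/2}$ for Lane--Emden ground states in convex domains is due to Lee and V\'azquez \cite{LV}. Propagating convexity by continuity is the method of Caffarelli--Friedman \cite{CF} and Korevaar--Lewis \cite{KL}. Gallo, Mosconi, and Squassina \cite{GMS} apply it on a subcritical branch obtained by degree theory, and \cite{LW} treats spherical domains. Here the order is reversed, since convexity is what produces the a priori bound. The condition itself also differs from those above: it is convexity in the spacelike directions of a Lorentz cone.

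Write
\[
 m=\frac{N-2}2,\qquad q=1+\frac\alpha2,\qquad p=1+\frac{2q}m,\qquad
 u(e^t\theta)=e^{-mt}w(t,\theta),
\]
where $t\in\R$ and $\theta\in\Sph^{N-1}$, and let $\vartheta=\arccos\theta_N$.

\begin{theorem}[Existence on the whole lower interval]\label{thm:main}
Let $N\ge3$ and $0<\alpha<2$. Then \eqref{eq:henon} has a nonradial solution $u$. It is invariant under $O(N-1)\times O(1)$ and under the Kelvin transform, and
\[
 w_t<0\quad(t>0),\qquad w_\vartheta<0\quad(t\in\R,\ 0<\vartheta<\pi/2).
\]
The pairs $(\alpha,u)$ can be chosen in a set that is connected for the norm $\sup(1+|x|^2)^m|u|$ and has $(2,U_2)$ in its closure.
\end{theorem}

At the endpoint, only rigidity near $U_2$ in odd dimension was known \cite[Proposition~1.5]{Le}. The next result needs no smallness and no monotonicity.

\begin{theorem}[Rigidity at two]\label{thm:two}
Let $N\ge3$ and $\alpha=2$. A solution of \eqref{eq:henon} that is invariant under the group $O(\ell)$ acting on a subspace of dimension $\ell>N/2$ is radial.
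\end{theorem}

The bound on $\ell$ is sharp for even $N$, since the explicit family in \cite[Proposition~1.7]{GGN} is invariant under $O(N/2)\times O(N/2)$. Together with \cite[Theorem~1.1]{Le}, the two theorems determine the exact parameter range in the axially symmetric class.

\begin{corollary}[The complete range]\label{cor:range}
Let $N\ge3$ and $\alpha>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nonradial $O(N-1)$-invariant solution if and only if $\alpha\ne2$.
\item If $N$ is even, there is a nonradial solution for every $\alpha>0$.
\item There is a nonradial $O(N-1)\times O(1)$-invariant solution with $w_\vartheta\le0$ for $0<\vartheta<\pi/2$ if and only if $\alpha<2$. There is one with $w_\vartheta\ge0$ there if and only if $\alpha>2$.
\end{enumerate}
\end{corollary}

By (iii), the cone minimizers of \cite{Le}, which were known to be radial for small $\alpha$, are radial for all $0<\alpha\le2$. This also decides the alternative left open in \cite[Remark~10.4]{Le}. One case of the existence question is not settled here: $\alpha=2$ with $N$ odd and with less symmetry than in Theorem~\ref{thm:two}.

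Section~\ref{sec:balance} proves an integral identity and Theorem~\ref{thm:two}. Sections~\ref{sec:ends} and~\ref{sec:first} study the angular derivative and derive a first-order bound. Section~\ref{sec:convex} contains the convexity argument. Section~\ref{sec:compact} deduces compactness and persistence, and Section~\ref{sec:branch} completes the proofs by degree theory.

\section{A degree-two balance identity}\label{sec:balance}

On the cylinder $\mathcal C=\R\times\Sph^{N-1}$, equation \eqref{eq:henon} reads
\begin{equation}\label{eq:cyl}
 -w_{tt}-\Delta_\theta w+m^2w=w^p .
\end{equation}
We use the multiplier method of Pohozaev \cite{Po} and Kazdan--Warner \cite{KW}, with a field built from a harmonic of degree two. The field is not conformal, and its defect gives the left side below.

\begin{proposition}\label{prop:identity}
Let $A$ be a symmetric trace-free matrix and $H(\theta)=A\theta\cdot\theta$. Every solution satisfies
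\begin{equation}\label{eq:identity}
 \int_{\mathcal C}\cosh2t\,\bigl(A\nabla_\theta w\cdot\nabla_\theta w+H|\nabla_\theta w|^2\bigr)
 =\frac{m(2-q)}{m+q}\int_{\mathcal C}\cosh2t\,H\,w^{p+1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $f=H\cosh2t$ and $\mathcal V=H\sinh2t\,\partial_t-\frac12\cosh2t\,\nabla_\theta H$. On tangent vectors $\nabla_\theta^2H=2A-2HI$, and $\Delta_\theta H=-2NH$. Hence $\operatorname{div}\mathcal V=2(m+2)f$, $\Delta f=-4mf$, and
\[
 \nabla\mathcal V(\nabla w,\nabla w)=2f|\nabla w|^2
 -\cosh2t\,\bigl(A\nabla_\theta w\cdot\nabla_\theta w+H|\nabla_\theta w|^2\bigr).
\]
Consider
\[
 J=(\mathcal Vw)\nabla w-\Bigl(\frac{|\nabla w|^2+m^2w^2}2-\frac{w^{p+1}}{p+1}\Bigr)\mathcal V
 +m\Bigl(fw\nabla w-\frac{w^2}2\nabla f\Bigr).
\]
By \eqref{eq:cyl}, the terms $f|\nabla w|^2$ and $fw^2$ cancel in $\operatorname{div}J$. Since $2/(p+1)=m/(m+q)$, what remains is the right integrand of \eqref{eq:identity} minus the left one.

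The Kelvin transform of $u$ solves \eqref{eq:henon} away from the origin and is bounded there, so it is also a $C^2$ solution. Taylor's formula at the origin therefore gives, at each end,
\[
 w=e^{-m|t|}\bigl(a+e^{-|t|}b\cdot\theta+O(e^{-2|t|})\bigr),
\]
with the corresponding expansion for the first derivatives. Thus both integrals converge, and
\[
 J\cdot\partial_t=e^{(2-2m)|t|}\bigl(c_0H+e^{-|t|}J_1(\theta)+O(e^{-2|t|})\bigr),
\]
where $c_0$ is a constant and $J_1$ is odd. The first two terms have mean zero on the sphere. The flux through $\{|t|=T\}$ is therefore $O(e^{-2mT})$, and we let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\mathsf P$ be the projection onto the given subspace, and take $A=\frac\ell NI-\mathsf P$. Where $\mathsf P\theta\ne0$, invariance makes $\mathsf P\nabla_\theta w$ parallel to the unit vector $e=\mathsf P\theta/|\mathsf P\theta|$. Since $\nabla_\theta w\perp\theta$, Bessel's inequality for $e$ gives
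\[
 |\mathsf P\nabla_\theta w|^2+|\mathsf P\theta|^2|\nabla_\theta w|^2\le|\nabla_\theta w|^2 .
\]
Consequently
\begin{equation}\label{eq:coercive}
 A\nabla_\theta w\cdot\nabla_\theta w+H|\nabla_\theta w|^2\ge\Bigl(\frac{2\ell}N-1\Bigr)|\nabla_\theta w|^2 .
\end{equation}
For $q=2$ the right side of \eqref{eq:identity} is zero, so $\nabla_\theta w=0$.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $u$ be a nonradial $O(N-1)\times O(1)$-invariant solution. If $w_\vartheta\le0$ for $0<\vartheta<\pi/2$, then $q<2$. If $w_\vartheta\ge0$ there, then $q>2$.
\end{corollary}

\begin{proof}
Take $\ell=N-1$, so that $H=\theta_N^2-1/N$. The left side of \eqref{eq:identity} is positive by \eqref{eq:coercive}. The function $H$ has mean zero and decreases in $\vartheta$. By Chebyshev's inequality, $\int Hw^{p+1}\,d\theta$ is nonnegative in the first case and nonpositive in the second.
\end{proof}

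\section{The angular derivative and the two ends}\label{sec:ends}

Call a solution \emph{symmetric} if it is invariant under $O(N-1)\times O(1)$ and $w$ is even in $t$. By moving planes \cite[Lemma~13.1]{Le}, the profile of any solution is even about some $t_0$ and has $w_t<0$ for $t>t_0$. For a symmetric solution $t_0=0$. The symmetric radial profile is
\[
 W_q(t)=[m(m+q)]^{m/(2q)}\sech^{m/q}(qt).
\]

Parametrize $\Sph^N$ by $(\tanh t,\theta/\cosh t)$, and let $P_n=-\Delta_{\Sph^n}+n(n-2)/4$. Then $V=w\cosh^mt$ solves
\begin{equation}\label{eq:fixed}
 V=P_N^{-1}(K_qV^p),\qquad K_q=\sech^{2q-2}t .
\end{equation}
Let $\mathcal X$ be the space of continuous functions on $\Sph^N$ with the above symmetries, with the supremum norm. Symmetric solutions are exactly the positive fixed points of \eqref{eq:fixed} in $\mathcal X$. We write $V_*$ for the radial one at $q=2$. A \emph{convergent sequence} of solutions means $(q_n,V_n)\to(q,V)$ in $\R\times\mathcal X$, with $q>1$ and $V>0$.

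Put $x=(x',x_N)$, $s=\sin^2\vartheta$, and $\bar s=1-s$. By Whitney's theorem on even functions \cite{Wh}, $w$ is a smooth function of $(t,s)\in\R\times[0,1]$. Its derivatives in these variables are controlled by finitely many derivatives on $\mathcal C$. The operator
\[
 \mathcal A_i=4s\bar s\,\partial_s^2+2\bigl(N-1+2i-(N+4i)s\bigr)\partial_s
\]
is the Laplacian of $\Sph^{N-1+4i}$ on $O(N-1+2i)\times O(1+2i)$-invariant functions. It satisfies $\partial_s\mathcal A_i=(\mathcal A_{i+1}-2(N+4i))\partial_s$. Thus $g=-w_s$ solves
\begin{equation}\label{eq:g}
 -g_{tt}-\mathcal A_1g+(m+2)^2g=pw^{p-1}g .
\end{equation}
We regard $G=g\cosh^{m+2}t$, like every function of $(t,s)$, as a function on $\Sph^{N+4}$ minus its two poles $t=\pm\infty$.

Near the origin put $y=|x|^2=e^{2t}$. We write $\mathcal O(y^k)$ for a function that is $O(y^k)$ together with each of its derivatives in $(t,s)$.

\begin{lemma}[Expansions at the ends]\label{lem:ends}
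For a symmetric solution, $G$ extends to a $C^2$ solution of
\begin{equation}\label{eq:G}
 P_{N+4}G=pK_qV^{p-1}G\quad\hbox{on }\Sph^{N+4}.
\end{equation}
Let $\gamma=\|G\|_\infty$, let $B$ be $2^{m+2}$ times the value of $G$ at the poles, and let $\bar u(y)$ be the spherical mean of $u$. For $y\le1$,
\begin{gather}
 u=u(0)+\mathcal O(y),\qquad -u_s=y\bigl(B+\gamma\,\mathcal O(y)\bigr),\label{eq:exp1}\\
 u=\bar u(y)-B\Bigl(|x'|^2-\frac{N-1}Ny\Bigr)+\gamma\,\mathcal O(y^2),\label{eq:exp2}\\
 -\bar u''(y)=y^{q-2}\Bigl(\frac{(q-1)u(0)^p}{4(m+q)}+O(y)\Bigr).\label{eq:exp3}
\end{gather}
Along a convergent sequence, $\gamma$ and the implied constants are bounded.
\end{lemma}

\begin{proof}
Since $u$ is even and $C^2$, we have $u-u(0)=O(y)$. Interior estimates on rescaled annuli give the first part of \eqref{eq:exp1}. Hence $\mathsf g=-u_s/y=e^{-(m+2)t}g$ is bounded near the origin. By \eqref{eq:g} it solves
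\[
 -\Delta\mathsf g=p|x|^\alpha u^{p-1}\mathsf g\quad\hbox{in }\R^{N+4}\setminus\{0\}.
\]
The singularity is removable, and this gives \eqref{eq:G}. The coefficient is H\"older continuous, so $\|\mathsf g\|_{C^2(B_2)}\le C\gamma$. As $\mathsf g$ is even, the argument used for $u$ gives $\mathsf g=B+\gamma\,\mathcal O(y)$. Integration in $s$ yields \eqref{eq:exp2}.

Finally $4y\bar u''+2N\bar u'=-y^{q-1}\overline{u^p}$, so that
\[
 \bar u'(y)=-\frac{y^{q-1}}4\int_0^1r^{m+q-1}\,\overline{u^p}(ry)\,dr .
\]
Differentiating and using $\overline{u^p}=u(0)^p+\mathcal O(y)$ proves \eqref{eq:exp3}. All the elliptic estimates are uniform along a convergent sequence.
\end{proof}

\begin{lemma}[Normalized limits]\label{lem:limits}
Let $(q_n,V_n)\to(q,V)$ be a convergent sequence of nonradial symmetric solutions. A subsequence of $G_n/\gamma_n$ converges uniformly, and smoothly away from the poles, to a nonzero solution of \eqref{eq:G} at $(q,V)$. If that equation has a positive solution, all its solutions are multiples of it. If $V$ is radial, it has a positive solution if and only if $q=2$, and then $g=\sech^{(m+2)/2}(2t)$ is one.
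\end{lemma}

\begin{proof}
The first assertion follows from elliptic estimates. For the second, subtract a given solution from the least multiple of the positive one that dominates it, and apply the strong maximum principle. For the third, $\phi=\sech^{(m+q)/q}(qt)$ satisfies
\[
 -\phi''+(m+q)^2\phi=pW_q^{p-1}\phi .
\]
Pairing \eqref{eq:g} with $\phi$ on $\R\times\Sph^{N+3}$ shows that a positive solution forces $q=2$.
\end{proof}

\section{Two orders and a first-order bound}\label{sec:first}

For a symmetric solution define
\[
 \delta=-\frac{w_t}{mw},\qquad \tau=-\frac{2w_s}{mw},\qquad c=\frac{w^{p-1}}m .
\]
Then $c_t=-2q\delta c$ and $c_s=-q\tau c$. In this section we assume
\begin{equation}\label{eq:M}\tag{M}
 \tau>0\quad\hbox{on }\R\times[0,1],\qquad \tau_t\le0\quad\hbox{for }t\ge0 .
\end{equation}
By the strong maximum principle for \eqref{eq:G}, it follows that $G>0$ on all of $\Sph^{N+4}$, and so $B>0$.

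\begin{lemma}\label{lem:orders}
Under \eqref{eq:M}, we have $\tau_t<0$ for $t>0$, $\tau_{tt}<0$ at $t=0$, and $w_{ss}\ge0$ everywhere.
\end{lemma}

\begin{proof}
Differentiating the equation of $\log w$ in $s$ gives
\[
 \tau_{tt}+\mathcal A_1\tau-2N\tau
 =2m\delta\tau_t+4ms\bar s\,\tau\tau_s+2m(1-2s)\tau^2-2qc\tau .
\]
Now differentiate in $t$. On $\R\times\Sph^{N+3}$, the function $\tau_t$ solves a linear elliptic equation with smooth coefficients and principal part $\partial_t^2+\mathcal A_1$. Its right side is $4q^2\delta c\tau$, which is positive for $t>0$. The strong maximum principle and Hopf's lemma give the first two assertions.

For the last, put $\mathcal L=-\partial_t^2-\mathcal A_0+m^2-pw^{p-1}$, $f_1=\sqrt{s\bar s}\,g$, and $f_2=s\bar s\,w_{ss}$. Differentiating \eqref{eq:cyl} once and twice in $s$ gives, for $0<s<1$,
\[
 \mathcal Lf_1+\frac{N-2}sf_1=0,\qquad
 \mathcal Lf_2+\Bigl(\frac{2(N-1)}s+\frac2{\bar s}\Bigr)f_2=p(p-1)w^{p-2}f_1^2>0 .
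\]
The ratio $f_2/f_1$ vanishes at $s=0$ and $s=1$. It tends to zero as $|t|\to\infty$, by \eqref{eq:exp1} and $B>0$. At a negative interior minimum we would have $\mathcal Lf_2\le-(N-2)f_2/s$. The second equation would then give $(N/s+2/\bar s)f_2>0$, a contradiction.
\end{proof}

The next estimate is in the spirit of Modica's gradient bound \cite{Mo}. Put
\begin{equation}\label{eq:kappa}
 \kappa=\frac{(N-1-Ns)_+}{2m}=\Bigl(\bar s+\frac{1-2s}{2m}\Bigr)_+\le\bar s+(1-2s)_+\le2 .
\end{equation}

\begin{lemma}[First-order bound]\label{lem:modica}
Under \eqref{eq:M},
\begin{gather}
 \delta^2+\frac c{m+q}\le1+2\kappa\tau,\label{eq:modica}\\
 sc\le(m+q)\Bigl(s+\frac4q\Bigr).\label{eq:universal}
\end{gather}
\end{lemma}

\begin{proof}
Fix $s$ and $t_0\ge0$. For $t\ge t_0$, the inequalities $w_{ss}\ge0$ and $\tau(t,s)\le\tau(t_0,s)$ give
\[
 w_{tt}=m^2w-w^p-\mathcal A_0w\le m^2\bigl(1+2\kappa\tau(t_0,s)\bigr)w-w^p .
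\]
Multiply by $-2w_t\ge0$, integrate over $(t_0,\infty)$, and divide by $m^2w(t_0,s)^2$. This is \eqref{eq:modica}, and evenness extends it to $t_0<0$.

The positive function $f=(m+q)/c$ satisfies $f_s=q\tau f$. So \eqref{eq:modica} gives $1\le f+4f_s/q$. Integrating from $s=0$, we get $f\ge1-e^{-qs/4}\ge qs/(4+qs)$, which is \eqref{eq:universal}.
\end{proof}

\section{Convexity along spacelike lines}\label{sec:convex}

Let $\R^{1,N}$ have coordinates $X=(X_0,X_1,X')$, with $X'\in\R^{N-1}$, and the form
\[
 \langle X,Y\rangle=-X_0Y_0+X_1Y_1+X'\cdot Y' .
\]
In this section $\nabla$ and $\Box$ denote the gradient and Laplacian of this form. Subscripts such as $Y$ or $\xi$ denote derivatives along constant vectors. On $\Omega=\{X:X_0>|X_1|,\ \langle X,X\rangle\le0\}$ put
\[
 L=\sqrt{X_0^2-X_1^2},\qquad \tanh t=\frac{X_1}{X_0},\qquad s=\frac{|X'|^2}{L^2},\qquad
 \Phi=L\,w(t,s)^{-1/m}.
\]
The function $\Phi$ is homogeneous of degree one and smooth up to the light cone. Two slices will be useful.
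\begin{itemize}
\item The slice $\{X_0=1\}$ is the closed unit ball minus two points. The ball is the image of $\Sph^N$ under the projection that forgets $\theta_N/\cosh t$, and on it $\Phi=V^{-1/m}$.
\item On the slice $\{X_0-X_1=1\}$ we have $\Phi=u^{-1/m}$, in the coordinates $X'=x'$ and $X_0+X_1=y$.
\end{itemize}
A direct computation gives $\Box(L^{-m}w)=L^{-m-2}(w_{tt}+\mathcal A_0w-m^2w)$. Hence $\chi=\log\Phi$ solves
\begin{equation}\label{eq:chi}
 \Box\chi=m\langle\nabla\chi,\nabla\chi\rangle+c,\qquad c=\frac1mL^{2q-2}e^{-2q\chi}.
\end{equation}
On $\{L=1\}$ this $c$ agrees with the function of Section~\ref{sec:first}.

We choose the exponent
\[
 \sigma=\frac{2q+1}3\in(1,q),\qquad \eps=\sigma-1=\frac23(q-1),
\]
and put $\mathcal Q(X,Y)=\chi_{YY}+\sigma\chi_Y^2=(\Phi^\sigma)_{YY}/(\sigma\Phi^\sigma)$. By homogeneity,
\begin{equation}\label{eq:shift}
 \mathcal Q(X,Y+rX)=\frac{\Phi_{YY}}\Phi+\eps(\chi_Y+r)^2\qquad(r\in\R).
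\end{equation}
In particular, suppose that the restriction of $\Phi$ to one of the two slices has positive definite Hessian at $X$. Then $\mathcal Q(X,Y)>0$ for every $Y\ne0$.

\begin{definition}\label{def:adm}
A symmetric solution with $1<q<2$ is \emph{admissible} if it satisfies \eqref{eq:M} and
\begin{equation}\label{eq:C}\tag{C}
 \mathcal Q(X,Y)\ge0\qquad\hbox{for all }X\in\Omega\hbox{ and all }Y\hbox{ with }\langle Y,Y\rangle\ge0 .
\end{equation}
\end{definition}

Condition \eqref{eq:C} says that $\Phi^\sigma$ is convex along spacelike lines. The central step of the paper is that it cannot degenerate.

\begin{proposition}[Strict convexity]\label{prop:strict}
For an admissible solution, $\mathcal Q(X,Y)>0$ for all $X\in\Omega$ and all $Y\ne0$ with $\langle Y,Y\rangle\ge0$.
\end{proposition}

For the rest of the section we suppose that $\mathcal Q(X,Y)=0$ for such a pair. A Lorentz boost in $(X_0,X_1)$ only translates $w$ in $t$. After a boost and a dilation we may therefore assume $X=(1,0,X')$, with $|X'|^2=s$. Write $Y=(-a,\omega,Y')$ and $z=\chi_Y$. At $X$, the partial derivatives of $\chi$ are $(1-s\tau,\ \delta,\ \tau X')$. Thus
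\begin{equation}\label{eq:z}
 z=-a(1-s\tau)+\delta\omega+\tau X'\cdot Y',
\end{equation}
and, by \eqref{eq:modica},
\begin{equation}\label{eq:Pi}
 \Pi:=\langle\nabla\chi,\nabla\chi\rangle=\delta^2-1+2s\tau+s\bar s\tau^2\le\tau\Gamma,
 \qquad\Gamma:=2\kappa+2s+s\bar s\tau .
\end{equation}

There are two cases.
\begin{enumerate}[label=(\Roman*)]
\item $Y$ is spacelike. Then $r$ in \eqref{eq:shift} may have either sign, so $z=0$. We choose the sign of $Y$ so that $a\ge0$, and put $\mu=0$.
\item $Y$ is null. Then $h=\langle X,Y\rangle\ne0$, for otherwise $Y$ is parallel to $X$ and \eqref{eq:shift} gives $\mathcal Q>0$. We choose the sign of $Y$ so that $h>0$, and then $a>0$. Small $r>0$ are allowed in \eqref{eq:shift}, so $z\ge0$. We put $\mu=\eps z/h$.
\end{enumerate}

\begin{lemma}[The inequality at a zero]\label{lem:zero}
Let $E=(2q-3)a^2-2az-\omega^2$ and
\[
 F(j)=c\Bigl[j^2-4(q-1)aj+(q-1)\Bigl(E-\frac{z^2}3\Bigr)\Bigr]+(m+\sigma)\tau\Gamma j^2 .
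\]
Then $F(j)\ge0$ for all $j\ge0$. If $\mu\ne\tau$, then $Y'=RX'$ for some $R\in\R$. If moreover $s>0$, then
\begin{equation}\label{eq:gain}
 F(j)\ge2m(\tau-\mu)(R-\sigma z-j)^2\qquad(j\ge0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The test function.} Fix $j\ge0$ and put $\xi=Y-(j+\sigma z)X$. For $(\hat X,\hat\xi)$ near $(X,\xi)$ we define a smooth function $\lambda$, equal to $-(j+\sigma z)$ at $(X,\xi)$. In case (I) let $\lambda=\chi_{\hat\xi}(\hat X)$. In case (II) let $\lambda$ be the root of $\langle\hat\xi-\lambda\hat X,\hat\xi-\lambda\hat X\rangle=0$ given by the implicit function theorem. In both cases $\hat\xi-\lambda\hat X$ is not timelike. By \eqref{eq:C} and \eqref{eq:shift},
\[
 Z=\mathcal Q(\hat X,\hat\xi-\lambda\hat X)=\chi_{\hat\xi\hat\xi}+\chi_{\hat\xi}^2+\eps(\chi_{\hat\xi}-\lambda)^2\ge0,
\]
with equality at $(X,\xi)$. In case (I) the last term vanishes identically. In case (II) the gradients of $\lambda$ in $\hat\xi$ and in $\hat X$ are $Y/h$ and $-\lambda Y/h$.

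Let $v=\chi_\xi$, a function of $\hat X$. At $X$ we have $v=-j-\eps z$ and $v_\xi=-v^2-\eps z^2$. Since $Z$ is stationary in $\hat\xi$,
\begin{equation}\label{eq:stat}
 \nabla v=j\nabla\chi+\mu Y\quad\hbox{at }X .
\end{equation}
If $\nu\in\R^{N-1}$ is a unit vector orthogonal to $X'$, then $\chi_\nu=0$ and $\chi_{\nu\xi}=\tau\,\nu\cdot Y'$. So \eqref{eq:stat} gives $(\tau-\mu)\,\nu\cdot Y'=0$. This proves that $Y'=RX'$ when $\mu\ne\tau$.

\smallskip
\emph{Upper bound.} Freeze $\hat\xi=\xi$, and let $\mathcal M=\Box-2m\langle\nabla\chi,\nabla\,\cdot\,\rangle$. Differentiating \eqref{eq:chi} gives
\[
 \mathcal Mv=c_\xi,\qquad \mathcal Mv_\xi=c_{\xi\xi}+2m\langle\nabla v,\nabla v\rangle .
\]
In case (II) it follows that, at $X$,
\[
 \tfrac12\mathcal MZ=\tfrac12c_{\xi\xi}-jc_\xi+(m+1)\langle\nabla v,\nabla v\rangle
 +\eps\langle\nabla(v-\lambda),\nabla(v-\lambda)\rangle-\eps z\,\mathcal M\lambda .
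\]
In case (I) the last two terms are absent. By \eqref{eq:stat}, $\langle\nabla v,\nabla v\rangle=j^2\Pi+2\mu jz$.

In case (II), $\nabla(v-\lambda)=j\nabla\chi-(j+z)Y/h$, so the fourth term equals $\eps j^2\Pi-2\mu j(j+z)$. Extend $Y=\xi-\lambda\hat X$ and $h=\langle\hat X,Y\rangle$ to nearby points. Then $\operatorname{div}Y=-N\lambda$, $\lambda_Y=0$, and $h_Y=-\lambda h$. These give $\Box\lambda=(2m+1)\lambda^2/h$, and hence
\[
 \eps z\,\mathcal M\lambda=\mu(j+\sigma z)\bigl((2m+1)j+\Lambda z\bigr),\qquad
 \Lambda=(2m+1)\sigma-2m>0 .
\]
Adding the terms, we find in case (II)
\[
 \tfrac12\mathcal MZ=\tfrac12c_{\xi\xi}-jc_\xi+(m+\sigma)j^2\Pi
 -\mu\bigl[(2m+3)j^2+2\Lambda jz+\sigma\Lambda z^2\bigr].
\]
In case (I) the same formula holds with $m+1$ in place of $m+\sigma$.

It remains to differentiate $c$. At $X$ we have $(\log L)_\xi=\xi_0=-(a+j+\sigma z)$ and $(\log L)_{\xi\xi}=-\xi_0^2-\omega^2$. With $b=a+z/3$, the choice of $\sigma$ gives
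\begin{align*}
 \frac{c_\xi}c&=2(q-1)\xi_0-2qv=2j-2(q-1)b,\\
 \frac{c_{\xi\xi}}c&=\Bigl(\frac{c_\xi}c\Bigr)^2-2(q-1)(\xi_0^2+\omega^2)+2q(v^2+\eps z^2)\\
 &=6j^2-12(q-1)bj+2(q-1)\Bigl(E-\frac{z^2}3\Bigr).
\end{align*}
Therefore $\frac12c_{\xi\xi}-jc_\xi=c[j^2-4(q-1)bj+(q-1)(E-z^2/3)]$. Since $b\ge a$ and $\mu,z,j\ge0$, the bound \eqref{eq:Pi} yields
\[
 \tfrac12\mathcal MZ\le F(j).
\]

\smallskip
\emph{Lower bound.} The function $Z(\cdot,\xi)$ is homogeneous of degree $-2$. Let $\mathcal R$ be the Euler field of the slice $\{X_0=1\}$. On that slice $\partial_0Z=-(2+\mathcal R)Z$ and $\partial_0\chi=1-\mathcal R\chi$. Lift functions from the slice to $\Sph^N$. At a zero of $Z$ these relations give
\[
 \mathcal MZ=\Delta_{\Sph^N}Z-2m\nabla_{\Sph^N}\chi\cdot\nabla_{\Sph^N}Z-4\mathcal RZ .
\]
The lift of $Z$ has a local minimum at the point under consideration, so its gradient vanishes and its Hessian is nonnegative. Moreover $\mathcal RZ=0$ if $s<1$, and $\mathcal RZ\le0$ if $s=1$. Thus $\mathcal MZ\ge\Delta_{\Sph^N}Z\ge0$, also on the light cone.

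Finally suppose that $s>0$ and $Y'=RX'$, so that $\xi'=(R-\sigma z-j)X'$. Let $O_r$ be the rotation by the angle $r$ in the plane of $X'$ and a unit vector $\nu\perp X'$. Differentiate $Z(O_rX,\xi)=Z(X,O_{-r}\xi)$ twice at $r=0$. The second derivative of $Z$ in $\hat\xi$, in the direction $\nu$, is $2(\tau-\mu)$. Indeed $\chi_{\nu\nu}=\tau$, and in case (II) the corresponding second derivative of $\lambda$ is $1/h$. Hence
\[
 \nabla^2_{\Sph^N}Z(\nu,\nu)=2(\tau-\mu)(R-\sigma z-j)^2 .
\]
There are $N-2=2m$ orthonormal choices of $\nu$, and \eqref{eq:gain} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
\emph{Step 1: $E>0$.} Suppose $E\le0$. Then $F(0)\ge0$ forces $E=z=0$. So $\mu=0<\tau$ and $Y'=RX'$. If $s>0$, then \eqref{eq:gain} with $j=0$ gives $R=0$. In any case $Y'=0$, and so $\omega^2\ge a^2$. Now $0=E\le(2q-4)a^2$ gives $Y=0$, a contradiction.

This already proves the proposition for $q\le3/2$. From now on $a>0$, and we scale $Y$ so that $a=1$. Then
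\begin{equation}\label{eq:E}
 0<E<q-1,\qquad E\le1-\omega^2-2z,\qquad |\omega|\le1-z .
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $\tau-\mu$.} We claim that
\begin{equation}\label{eq:eta}
 \tau-\mu\ge\eta\tau,\qquad
 \eta=\begin{cases}(2+3s)/6,&s\le1/2,\\ 2/3,&s>1/2.\end{cases}
\end{equation}
Only case (II) needs proof. There $h=1+X'\cdot Y'$, and \eqref{eq:z} reads $z=\delta\omega-1+\tau(h-\bar s)$. By \eqref{eq:modica}, $|\delta|\le1+\kappa\tau$. With \eqref{eq:E} and \eqref{eq:kappa} this gives
\[
 2z\le\tau(h+\kappa|\omega|-\bar s)\le\tau\bigl(h+(1-2s)_+|\omega|\bigr).
\]
By the Cauchy--Schwarz inequality, $h\ge1-\sqrt s\sqrt{1-\omega^2}\ge\sqrt{\bar s}\,|\omega|$. For $s\le1/2$, squaring shows that $1-2s\le\sqrt{\bar s}\,(1-3s/2)$. Since $\eps\le2/3$, we obtain $\mu\le\tau(2-3s/2)/3$ for $s\le1/2$ and $\mu\le\tau/3$ for $s>1/2$. This proves \eqref{eq:eta}.

Consequently $Y'=RX'$, and
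\begin{equation}\label{eq:R}
 sR^2\ge1-\omega^2>0,\qquad\hbox{with equality in the first inequality if }z>0 .
\end{equation}
In particular $s>0$, $R\ne0$, and $1-\omega^2\le\sqrt s\,|R|$.

\smallskip
\emph{Step 3: choice of $j$.} Take $j=3E/11$ in \eqref{eq:gain}. The bracket in $F(j)$ is at most $E\bigl(\frac9{121}E-\frac1{11}(q-1)\bigr)$, which is negative by \eqref{eq:E}. Also $(m+\sigma)/(2m)\le13/6$, since $m\ge1/2$ and $\sigma\le5/3$. Hence
\begin{equation}\label{eq:key}
 \eta\Bigl(\frac{11(R-\sigma z)}{3E}-1\Bigr)^2<\frac{13}6\,\Gamma .
\end{equation}
We shall use the following elementary bounds, of which the last is $13s^2-10s+2\ge0$:
\begin{equation}\label{eq:elem}
 \begin{aligned}
 s>\tfrac12:&\qquad\kappa\le\bar s,\quad 2\kappa+2s\le2;\\
 s\le\tfrac12:&\qquad\kappa\le2-3s,\quad 2\kappa+2s\le4\bar s,\quad \tfrac{13}6s\bar s\le\eta .
 \end{aligned}
\end{equation}

\smallskip
\emph{Step 4: the case $R>0$.} By \eqref{eq:E} and \eqref{eq:R},
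\[
 E\le\sqrt s\,R-2z\le\sqrt s\,(R-\sigma z),\qquad E\le sR^2-2z\le sR(R-\sigma z).
\]
The last inequality uses that $sR\le1$ when $z>0$. So $r=E/(R-\sigma z)$ satisfies $0<r\le\min\{\sqrt s,sR\}$. By \eqref{eq:z}, \eqref{eq:E}, and \eqref{eq:modica},
\[
 r\tau\le s\tau(1+R)=1+z-\delta\omega\le1+\sqrt{1+2\kappa\tau}.
\]
Hence $(r\tau-1)^2\le1+2\kappa\tau$, that is, $r^2\tau\le2r+2\kappa$. Multiplying \eqref{eq:key} by $r^2$, we get
\[
 \eta\Bigl(\frac{11}3-r\Bigr)^2<\frac{13}6\Bigl[s(2\kappa+2s)+2s\bar s(\sqrt s+\kappa)\Bigr].
\]
If $s>1/2$, the bracket is at most $2s(1+\bar s+\bar s^2)\le2$. The left side is at least $\frac23(\frac83)^2>\frac{13}3$, a contradiction. If $s\le1/2$, then $\sqrt s+\kappa\le\frac{25}{12}$, and the bracket is at most $\frac{49}6s\bar s$. The right side is then at most $\frac{49}6\eta$. The left side is at least $(\frac{11}3-\frac34)^2\eta>\frac{49}6\eta$, again a contradiction.

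\smallskip
\emph{Step 5: the case $R<0$.} Now $|R-\sigma z|\ge|R|\ge E/\sqrt s$, so \eqref{eq:key} gives
\[
 \eta\Bigl(\frac{11}3+\sqrt s\Bigr)^2<\frac{13}6\,s\Gamma .
\]
Suppose first that $\tau\le15$. If $s>1/2$, then $s\Gamma\le2+15s^2\bar s\le\frac{38}9$. The right side is then less than $10$, while the left side exceeds $\frac23(\frac{13}3)^2>12$. If $s\le1/2$, then $s\Gamma\le\frac{23}2s\bar s$, and the right side is at most $\frac{23}2\eta<(\frac{11}3)^2\eta$. Both are contradictions.

If $\tau>15$, take $j=0$ in \eqref{eq:gain}. Since $E\le sR^2$, we get $2m\eta\tau\le(q-1)sc$. By \eqref{eq:universal} and $q<2$,
\[
 15\eta<(q-1)\frac{m+q}{2m}\Bigl(s+\frac4q\Bigr)\le\frac52(s+2).
\]
But $15\eta$ equals $5+\frac{15}2s$ for $s\le1/2$ and $10$ for $s>1/2$. This contradiction completes the proof.
\end{proof}

\section{Compactness and persistence}\label{sec:compact}

Let $\mathcal G\subset(1,2)\times\mathcal X$ be the set of admissible pairs $(q,V)$. The inequality $\sigma<q$ now excludes blow-up.

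\begin{proposition}[Compactness]\label{prop:compact}
If $(q_n,V_n)\in\mathcal G$ and $q_n\to q\in(1,2]$, then a subsequence converges either to a point of $\mathcal G$ or to $(2,V_*)$.
\end{proposition}

\begin{proof}
All directions in the slice $\{X_0=1\}$ are spacelike. So $V_n^{-\sigma_n/m}$ is convex and even on the ball, and $M_n=\max V_n$ is attained at the center. Suppose that $M_n\to\infty$. Divide $V_n$ by $M_n$ and dilate the coordinates $(X_1,X')$ by $M_n^{(p_n-1)/2}$. A subsequence converges locally in $C^2$ to a function $v$ with
\[
 -\Delta v=v^p\quad\hbox{in }\R^N,\qquad 0<v\le v(0)=1 .
\]
Moreover $v^{-\sigma/m}$ is convex, even in $X_1$, and radial in $X'$.

A convex function that is bounded on a line is constant in that direction. Thus $v$ depends only on a variable $\zeta\in\R^\ell$, with $\ell\in\{0,1,N-1,N\}$, and $v^{-\sigma/m}$ grows at least linearly in $|\zeta|$. Since $v$ is positive and strictly superharmonic, $\ell\ge3$. We have
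\[
 v=O(|\zeta|^{-\beta}),\qquad\beta=\frac m\sigma>\frac mq=\frac2{p-1}.
\]
Hence $v$ is the Newtonian potential of $v^p$. As long as $p\beta<\ell$, this improves $\beta$ to $p\beta-2$, which multiplies the excess $\beta-2/(p-1)$ by $p$. After finitely many steps, decreasing $\beta$ slightly if $p\beta=\ell$, we reach $p\beta>\ell$. Then $v=O(|\zeta|^{2-\ell})$ and $\nabla v=O(|\zeta|^{1-\ell})$.

If $\ell=N$, the Pohozaev identity gives $p=(N+2)/(N-2)$, contrary to $q>1$. If $\ell=N-1$, then $v$ does not depend on $X_1$. The functions $-\partial_tw_n$ are positive solutions of the linearized equations on $\{t>0\}$. So the linearized quadratic forms are nonnegative there, and in the limit
\[
 \int|\nabla\varphi|^2\ge p\int v^{p-1}\varphi^2\qquad\bigl(\varphi\in C_c^\infty(\{X_1>0\})\bigr).
\]
Take for $\varphi$ a cutoff of $v$ times a widely spread function of $X_1$. This gives $\int|\nabla v|^2\ge p\int v^{p+1}$ on $\R^{N-1}$. The equation gives $\int|\nabla v|^2=\int v^{p+1}$, a contradiction.

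So $M_n$ is bounded. At the maximum, the equation gives $M_n^{p_n-1}\ge m(m+1)$. By \eqref{eq:fixed}, a subsequence converges to a positive solution $V$. If $q=2$, then $V=V_*$ by Theorem~\ref{thm:two}. Let $q<2$. The limit of $G_n/\gamma_n$ is nonnegative and nonzero, hence positive. So $V$ is not radial, by Lemma~\ref{lem:limits}. The nonstrict inequalities in \eqref{eq:M} and \eqref{eq:C} pass to the limit, and $\tau>0$ by the strong maximum principle for \eqref{eq:G}. Thus $(q,V)\in\mathcal G$.
\end{proof}

The next statement covers both openness and the start of the branch.

\begin{proposition}[Persistence]\label{prop:open}
Let $(q_n,V_n)\to(q,V)$ be a convergent sequence of nonradial symmetric solutions with $q_n<2$. Suppose that $(q,V)\in\mathcal G$ or $(q,V)=(2,V_*)$. Then $(q_n,V_n)\in\mathcal G$ for all large $n$.
\end{proposition}

\begin{proof}
It suffices to find an admissible subsequence. In both cases the limiting equation \eqref{eq:G} has a positive solution. By Lemma~\ref{lem:limits}, we may assume that $G_n/\gamma_n$ converges uniformly to a nonzero multiple of it. So $G_n$ has a strict sign for large $n$, and Corollary~\ref{cor:sign} shows that this sign is positive. Thus $\tau_n>0$, and $B_n\ge c_0\gamma_n$ for some $c_0>0$. If $q=2$, then $g_n\to0$ locally, and therefore $\gamma_n\to0$.

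\smallskip
\emph{The ends.} By \eqref{eq:exp1}, $\partial_t\log\tau_n=2+O(y)$ uniformly as $y\to0$. Regard $u_n$ as a function of $(x',y)$. By \eqref{eq:exp2}, its Hessian in these variables satisfies
\[
 -D^2u_n=\begin{pmatrix}
 2B_nI+O(\gamma_ny)&O(\gamma_n\sqrt y)\\
 O(\gamma_n\sqrt y)&-\bar u_n''(y)+O(\gamma_n)
 \end{pmatrix}.
\]
Either $q<2$ or $\gamma_n\to0$. In both cases \eqref{eq:exp3} bounds the last entry below by a positive constant, for $y$ small and $n$ large. The matrix is therefore positive definite for $y\le y_0$, with $y_0$ independent of $n$. The Hessian of $\Phi_n=u_n^{-1/m}$ on the slice $\{X_0-X_1=1\}$ is then positive definite too. By \eqref{eq:shift} and evenness in $t$, conditions \eqref{eq:M} and \eqref{eq:C} hold on $\{|t|\ge T\}$, for a fixed $T$ and all large $n$.

\smallskip
\emph{The region $|t|\le T$.} Here $w_n\to w$ smoothly. If $(q,V)\in\mathcal G$, the strict inequalities of Lemma~\ref{lem:orders} and Proposition~\ref{prop:strict} persist. Indeed, $\partial_t\tau_n$ vanishes at $t=0$, and by homogeneity $X$ and $Y$ may be restricted to compact sets.

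If $(q,V)=(2,V_*)$, then $\tau_n/\gamma_n$ converges smoothly to a positive multiple of $\sech2t$. This gives \eqref{eq:M}. On the slice $\{X_0=1\}$, the functions $\Phi_n$ converge smoothly to a multiple of $\sqrt{1+X_1^2}$, which is strictly convex in $X_1$. The derivative of $\Phi_n$ with respect to $|X'|^2$ is $\Phi_n\tau_n/(2L^2)$. After division by $\gamma_n$, it converges smoothly to a positive function $b(X_1)$. So the $X'$ block of the Hessian of $\Phi_n$ is $2\gamma_n(bI+o(1))$, and the mixed entries are $O(\gamma_n)$. Since $\gamma_n\to0$, the Hessian is positive definite for large $n$. This gives \eqref{eq:C}.
\end{proof}

\section{The global branch}\label{sec:branch}

We use the following local description from \cite[Theorem~1.4 and Corollary~12.2]{Le}, with $k=2$ there. The relative norm of that paper is equivalent to the norm of $\mathcal X$. There is a neighborhood of $V_*$ in $\mathcal X$ that contains exactly one nonradial solution for each $q\ne2$ close to $2$. These solutions form a continuous curve through $(2,V_*)$. At each of them, the linearization of \eqref{eq:cyl} has trivial kernel in the symmetric class.

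\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side of \eqref{eq:fixed} is a compact map on the positive functions of $\mathcal X$, depending continuously on $q>1$. Let $\mathcal G_q$ be the fiber of $\mathcal G$ over $q$. By Proposition~\ref{prop:open}, $\mathcal G$ is relatively open in the set of fixed points. By Proposition~\ref{prop:compact}, its part over any compact subinterval of $(1,2)$ is compact. Hence the Leray--Schauder index of $\mathcal G_q$ is defined, and it is independent of $q\in(1,2)$.

Let $q_2<2$ be close to $2$. By Proposition~\ref{prop:compact}, $\mathcal G_{q_2}$ lies in the neighborhood described above. By Proposition~\ref{prop:open}, it contains the nonradial solution in that neighborhood. So $\mathcal G_{q_2}$ consists of one nondegenerate fixed point, and its index is $\pm1$. Therefore $\mathcal G_q\ne\emptyset$ for every $q\in(1,2)$.

An admissible solution is symmetric and has $w_t<0$ for $t>0$. It also has $w_s<0$, so it is nonradial and $w_\vartheta<0$ for $0<\vartheta<\pi/2$.

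Finally, for each $q_1\in(1,q_2)$, the continuation theorem of Leray and Schauder \cite{LS} gives a connected subset of $\mathcal G$ that meets both $\mathcal G_{q_1}$ and $\mathcal G_{q_2}$. All these sets contain the single point of $\mathcal G_{q_2}$. Their union with the local curve over $[q_2,2)$ is connected, projects onto $(1,2)$, and has $(2,V_*)$ in its closure. Since $V=2^{-m}(1+|x|^2)^mu$, this is the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
For $\alpha>2$, \cite[Theorem~1.1]{Le} gives a nonradial $O(N-1)\times O(1)$-invariant solution with $w_\vartheta>0$ for $0<\vartheta<\pi/2$. For $\alpha<2$ we use Theorem~\ref{thm:main}. Since $N-1>N/2$, Theorem~\ref{thm:two} excludes $\alpha=2$ in (i). For even $N$, that value is covered by \cite[Proposition~1.7]{GGN}, which gives (ii). The necessity in (iii) is Corollary~\ref{cor:sign}.
\end{proof}

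Nonradial solutions of \eqref{eq:henon} thus exist for all $N\ge3$ and $\alpha>0$, except possibly when $N$ is odd and $\alpha=2$. In that case a nonradial solution cannot be invariant under $O((N+1)/2)$, and it must make the left side of \eqref{eq:identity} vanish for every trace-free $A$. The second condition holds automatically for solutions whose symmetry group acts irreducibly on $\R^N$. We do not know whether such solutions exist.

\begin{thebibliography}{99}

\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. \textbf{52} (1985), 431--456.

\bibitem{CGS} L. A. Caffarelli, B. Gidas, and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{GMS} M. Gallo, S. Mosconi, and M. Squassina, \emph{Power law convergence and concavity for the logarithmic Schr\"odinger equation}, arXiv:2411.01614.

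\bibitem{GG} F. Gladiali and M. Grossi, \emph{The H\'enon equation beyond the critical Sobolev exponent}, arXiv:2610.39976.

\bibitem{GGN} F. Gladiali, M. Grossi, and S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. \textbf{249} (2013), 1--36.

\bibitem{He} M. H\'enon, \emph{Numerical experiments on the stability of spherical stellar systems}, Astron. Astrophys. \textbf{24} (1973), 229--238.

\bibitem{JX} Jiang and Xiong, preprint (2026), cited as described in \cite{Le}.

\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Curvature functions for compact $2$-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{Ke} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{KL} N. J. Korevaar and J. L. Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. \textbf{97} (1987), 19--32.

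\bibitem{Le} P. Le, \emph{Nonradial entire solutions of the critical H\'enon equation for every $\alpha>2$}, arXiv:2611.02420.

\bibitem{LV} K.-A. Lee and J. L. V\'azquez, \emph{Parabolic approach to nonlinear elliptic eigenvalue problems}, Adv. Math. \textbf{219} (2008), 2006--2028.

\bibitem{LS} J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. \textbf{51} (1934), 45--78.

\bibitem{LW} X. Liang and W. Wang, \emph{Transformed convexity for Lane--Emden equations and torsion on spherical domains}, arXiv:2610.17012.

\bibitem{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem{Po} S. I. Pohozaev, \emph{Eigenfunctions of the equation $\Delta u+\lambda f(u)=0$}, Soviet Math. Dokl. \textbf{6} (1965), 1408--1411.

\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. \textbf{10} (1943), 159--160.

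\end{thebibliography}
\end{document}
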